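\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lt}{L^{\mathrm{temp}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\subjclass[2020]{Primary 37D25, 34D09; Secondary 37H15, 37C20}

\begin{document}

\title[Description of nonuniform hyperbolicity]
{Description of nonuniform hyperbolicity by admissibility with no weights
and by stability in probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uniform hyperbolicity is described by the solvability of a linear equation and
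by Lipschitz stability under perturbations. We prove both descriptions for
nonuniform hyperbolicity. A linear cocycle on a separable Banach space, over an
aperiodic base, has a measurable exponential dichotomy if and only if every
bounded input has a unique measurable output. No weight, bound on the output,
compactness, invertibility or integrability is assumed. The dichotomy is
tempered exactly when the outputs are, and this is automatic for log-integrable
cocycles. We also describe solvability without uniqueness. In finite dimension
uniqueness is redundant, and one input, Gaussian white noise, suffices. We then
prove a counterpart for invariant measures of the stability theorems of Franks,
Guckenheimer and Ma\~n\'e. A nonatomic ergodic measure of a $C^{1+\gamma}$
diffeomorphism has no zero Lyapunov exponent if and only if it can be continued
to every nearby diffeomorphism by a measurable semiconjugacy whose displacement
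is, in probability, of the order of the perturbation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\theta$ be an invertible measure-preserving transformation of a
probability space $\Omega$, and let $A(\omega)$ be a random bounded operator on
a Banach space $X$. We study the equation
\begin{equation}\label{hom}
x(n+1)=A(\theta^n\omega)x(n),\qquad n\in\Z,
\end{equation}
through its response to stationary forcing, that is, through the equation
\begin{equation}\label{inh}
x(\theta\omega)=A(\omega)x(\omega)+f(\theta\omega).
\end{equation}
A pair of function classes is \emph{admissible} if each input $f$ in the first
class has an output $x$ in the second. It is \emph{properly admissible} if this
output is also unique. The problem of recognizing hyperbolicity from
admissibility originates with Perron \cite{Pe} and was developed by Massera and
Sch\"affer \cite{MS}.

For uniform hyperbolicity the answer is classical; see \cite{CL} for cocycles.
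Mather \cite{Mat} showed that a diffeomorphism $T$ is Anosov exactly when
$\Id-T_*$ is bijective on continuous vector fields. Surjectivity alone is
called infinitesimal stability. Its nonlinear counterpart is absolute
stability: each perturbation of size $\delta$ is conjugate to $T$ by a map that
moves points by $O(\delta)$. Both properties are equivalent to Axiom A with
strong transversality; see Franks \cite{Fr}, Guckenheimer \cite{Gu} and
Ma\~n\'e \cite{Man}. Pilyugin and Tikhomirov \cite{PT} added Lipschitz
shadowing to this list.

The nonuniform notion is the tempered exponential dichotomy. For matrices
satisfying the hypotheses of the multiplicative ergodic theorem (MET), it means
that no Lyapunov exponent vanishes. Dragi\v cevi\'c and Slijep\v cevi\'c
\cite{DS} described hyperbolic measures by unique solvability in
subexponential sequences along almost every orbit. Barreira, Dragi\v cevi\'c
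and Valls \cite{BDV} treated cocycles on Banach spaces with Lyapunov norms,
which are hard to find before the dichotomy is known. Dragi\v cevi\'c, Zhang
and Zhou \cite{DZZ} replaced these norms by scalar weights. They use three
pairs of weighted sequence spaces in general, and one pair under MET. Chemnitz
and Dragi\v cevi\'c \cite{CD} gave a description by one pair of weighted
$L^\infty$ spaces for \eqref{inh}, for log-integrable cocycles that are compact
or have negative index of compactness. These last two results are the closest
to our linear theorem. They require uniqueness, and they require one random
weight that controls all outputs. When a dichotomy exists, this weight is
obtained from its bound. So a part of the dichotomy must still be guessed
before the test can be applied.

In this paper we show that the existence of measurable outputs is enough, and
that the nonlinear half of the classical picture also holds for invariant
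measures. Section~\ref{S2} contains the definitions, and Section~\ref{S3} the
standard passage from dichotomy to admissibility.

In Section~\ref{S4} we prove our first main result, Theorem~\ref{T2}. For an
arbitrary cocycle over an aperiodic base, admissibility of $(L^\infty,L^0)$ is
equivalent to the existence of exponentially localized responses to impulses.
Proper admissibility is equivalent to a dichotomy. In finite dimension the two
conditions coincide, and they hold exactly when independent white noise has a
stationary output. The last statement may be compared with the theorem of
Bougerol and Picard \cite{BP}, which concerns causal solutions for independent
log-integrable coefficients.

The main difficulty is that the set where an output is large depends on the
input. Without uniqueness, there is also no solution operator to work with. We
bound the probability that \emph{some} input on a finite interval has no good
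response. This is a maximal inequality in the spirit of Stein's continuity
principle \cite{St}. We then glue the local responses together. Exponential
decay comes from conjugating by a weight, as in \cite{CT} and \cite{DS}, here
with a random rate.

In Section~\ref{S5} we use MET to prove a sharp estimate relating the size of
outputs to the Lyapunov exponents. Section~\ref{S6} contains our second main
result, Theorem~\ref{T4}. For a nonatomic ergodic measure of a $C^{1+\gamma}$
diffeomorphism, the following are equivalent: hyperbolicity, infinitesimal
stability almost everywhere, and absolute stability in probability. A Lipschitz
bound with any fixed positive probability already implies hyperbolicity. In the
other direction we build on Katok's shadowing method \cite{Ka,KM}. We replace
the long excursions from a Pesin block by controlled pseudo-orbits of exactly
the same duration. Kryzhevich and Pilyugin \cite{KP} studied a weaker kind of
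persistence of invariant measures, without rates, and established it when the
nonwandering set is uniformly hyperbolic.

\section{Preliminaries}\label{S2}

Throughout, $(\Omega,\mathcal F,\PP)$ is a complete standard probability space.
The map $\theta$ is invertible, preserves $\PP$, and is \emph{aperiodic}: its
periodic points form a null set. Ergodicity is assumed only where stated. We
discard invariant null sets without comment. Random variables are finite almost
everywhere, and intervals are intervals of integers.

The Banach space $X$ is separable, and $A\colon\Omega\to\mathcal L(X)$ is
strongly measurable. We write $\Phi(0,\omega)=\Id$ and
$\Phi(n,\omega)=A(\theta^{n-1}\omega)\cdots A(\omega)$ for $n\ge1$. For a
function $x$ on $\Omega$ and a sequence $z$, put
\begin{align*}
(Lx)(\omega)&=x(\omega)-A(\theta^{-1}\omega)x(\theta^{-1}\omega),\\
(L_\omega z)(n)&=z(n)-A(\theta^{n-1}\omega)z(n-1).
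\end{align*}
Thus \eqref{inh} reads $Lx=f$. For a scalar sequence $\varphi$ we have
\begin{equation}\label{leib}
L_\omega(\varphi z)(n)=\varphi(n-1)(L_\omega z)(n)+(\varphi(n)-\varphi(n-1))z(n).
\end{equation}

\subsection{Dichotomies and localized responses}
A positive random variable $K$ is \emph{tempered} if
$\ln K(\theta^n\omega)=o(|n|)$ almost surely as $n\to\pm\infty$.

Let $\Pi^s(\omega)$ and $\Pi^u(\omega)=\Id-\Pi^s(\omega)$ be bounded
projections with $\Pi^s(\theta\omega)A(\omega)=A(\omega)\Pi^s(\omega)$. Suppose
that $A(\omega)$ maps the range of $\Pi^u(\omega)$ isomorphically onto the
range of $\Pi^u(\theta\omega)$. This defines $\Phi(n,\omega)\Pi^u(\omega)$ for
$n<0$, and hence the Green function
\[
G(n,\omega)=\begin{cases}\Phi(n,\omega)\Pi^s(\omega),&n\ge0,\\
-\Phi(n,\omega)\Pi^u(\omega),&n<0.\end{cases}
\]
We speak of a \emph{measurable exponential dichotomy} if $G$ is strongly
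measurable and
\begin{equation}\label{dich}
\|G(n,\omega)\|\le K(\theta^n\omega)e^{-\alpha(\omega)|n|},\qquad n\in\Z,
\end{equation}
for a random variable $K\ge1$ and an invariant random variable $\alpha>0$. The
dichotomy is \emph{tempered} if $K$ can be taken tempered.

This agrees with the definition in \cite{Ar,DZZ}, where $K$ is evaluated at
$\omega$. Indeed, if $K$ is tempered, then so is
$K'(\omega)=\sup_nK(\theta^n\omega)e^{-\alpha|n|/2}$. Either form of the
estimate implies the other with $K'$ and $\alpha/2$.

We say that $\Phi$ has \emph{localized responses} if there are $K$ and $\alpha$
as above and measurable maps $g_n\colon\Omega\times X\to X$ such that, for
almost every $\omega$ and all $v\in X$,
\begin{equation}\label{loc}
L_\omega\big(g_n(\omega,v)\big)_{n\in\Z}=\one_{\{0\}}v,\qquad
|g_n(\omega,v)|\le K(\theta^n\omega)e^{-\alpha(\omega)|n|}|v|.
\end{equation}
The responses are \emph{tempered} if $K$ is. They need not be linear in $v$. A
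dichotomy provides the localized responses $g_n(\omega,v)=G(n,\omega)v$.

\subsection{Input and output classes}
Let $L^0$ be the space of all measurable maps $\Omega\to X$, modulo null sets.
Let $L^\infty$ consist of the essentially bounded ones, and $\Lt$ of those $x$
for which $1+|x|$ is tempered.

For Euclidean $X=\R^d$, we say that \emph{white noise has a stationary output}
if the following holds. There are an invertible measure-preserving system
$(\Omega',\PP',\theta')$, a factor map $\pi\colon\Omega'\to\Omega$ and
measurable maps $\xi,x\colon\Omega'\to\R^d$ such that $Lx=\xi$ for the cocycle
$A\circ\pi$. Here the vectors $\xi\circ(\theta')^n$ are independent standard
Gaussian vectors, and their sequence is independent of $\pi$. The output may
depend on the future and on additional randomness.

\subsection{Two standard lemmas}
A measurable set $E$ is \emph{$N$-sparse} if any two visits of an orbit to $E$
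are at least $N$ steps apart.

\begin{lemma}\label{mark}
For each $N$, the space $\Omega$ has a countable partition into $N$-sparse
sets. Every measurable set $F$ contains an $N$-sparse set that meets every
orbit which meets $F$.
\end{lemma}

\begin{proof}
Let $B$ run through a countable algebra that separates points. The sets
$B\setminus\bigcup_{0<k<N}\theta^{-k}B$ are $N$-sparse, and they cover $\Omega$
by aperiodicity. Make them disjoint. For the second claim, go through the
pieces in order. Select each point of $F$ that is at least $N$ steps away from
all points previously selected on its orbit.
\end{proof}

Suppose almost every orbit meets $E$, and let $\tau$ be the first return time
to $E$. The visits to $E$ cut $\Z$ into \emph{blocks}, each running from one
visit to just before the next. The sets $\theta^n(E\cap\{\tau>n\})$, $n\ge0$,
partition $\Omega$. This and Birkhoff's theorem give
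\begin{equation}\label{kac}
\int_E\tau\,d\PP=1,\qquad(\tau\one_E)(\theta^n\omega)=o(|n|)\quad\text{a.s.}
\end{equation}

\begin{lemma}\label{temp}
If $u>0$ is a random variable and $u\circ\theta\le e^{\psi}u$ with $\psi$
integrable, then $u$ is tempered.
\end{lemma}

\begin{proof}
The function $\ln u\circ\theta-\ln u$ has integrable positive part. Hence
$(\ln u\circ\theta^n-\ln u)/n$ has almost sure limits in $[-\infty,\infty)$ as
$n\to\pm\infty$. It tends to zero in probability, so both limits vanish.
\end{proof}

\section{From dichotomy to admissibility}\label{S3}

The following is the usual Green function argument; compare \cite{Ar,CD,DZZ}.

\begin{theorem}\label{T1}
If $\Phi$ has localized responses, then $(L^\infty,L^0)$ is admissible and, for
$X=\R^d$, white noise has a stationary output. If the responses are tempered,
then $(L^\infty,\Lt)$ is admissible. If $\Phi$ has a measurable exponential
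dichotomy, then $L$ is injective on $L^0$.
\end{theorem}

\begin{proof}
Put $x(\omega)=\sum_ng_n(\theta^{-n}\omega,f(\theta^{-n}\omega))$. By
\eqref{loc}, we have $Lx=f$ and $|x|\le K\coth(\alpha/2)\|f\|_\infty$. For
white noise the same series converges on the product of $\Omega$ with the
Gaussian shift.

Given a dichotomy, apply variation of constants to the stable and unstable
parts. For every $z\in L^0$ and $n\ge1$ this gives
\begin{equation}\label{voc}
\Big|z(\omega)-\sum_{k=-n}^{n-1}G(k,\theta^{-k}\omega)(Lz)(\theta^{-k}\omega)\Big|
\le K(\omega)e^{-\alpha n}\big(|z(\theta^{-n}\omega)|+|z(\theta^n\omega)|\big).
\end{equation}
The right side tends to zero in probability. So $Lz=0$ implies $z=0$.
\end{proof}

\section{Converse for general cocycles}\label{S4}

\begin{theorem}\label{T2}
Let $\Phi$ be any cocycle as in Section~\ref{S2}, and let $Y=L^0$
(resp.\ $Y=\Lt$).
\begin{itemize}
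\item[(i)] The pair $(L^\infty,Y)$ is admissible if and only if $\Phi$ has
localized responses (resp.\ tempered localized responses). Otherwise the inputs
with an output in $Y$ form a meagre subset of $L^\infty$.
\item[(ii)] The pair $(L^\infty,Y)$ is properly admissible if and only if
$\Phi$ has a measurable (resp.\ tempered) exponential dichotomy.
\item[(iii)] If $\dim X<\infty$, then admissibility of $(L^\infty,Y)$ implies
proper admissibility.
\item[(iv)] If $X=\R^d$, then white noise has a stationary output if and only
if $\Phi$ has a measurable exponential dichotomy.
\end{itemize}
\end{theorem}

\begin{cor}\label{C1}
Suppose that $\ln^+\|A\|$ is integrable. Then $\Phi$ has a tempered exponential
dichotomy if and only if every bounded input has a unique measurable output.
For $X=\R^d$, uniqueness may be omitted, and the condition is equivalent to the
existence of a stationary output for white noise.
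\end{cor}

\begin{proof}
If $Lx=f\in L^\infty$, then
$1+|x|\circ\theta\le(1+\|f\|_\infty+\|A\|)(1+|x|)$. So $x\in\Lt$ by
Lemma~\ref{temp}. Now apply Theorem~\ref{T2}.
\end{proof}

We prove Theorem~\ref{T2} through six lemmas. To treat both choices of $Y$ at
once, put
\[
x^*(\omega)=|x(\omega)|\ \text{ if }Y=L^0,\qquad
x^*(\omega)=\sup_ne^{-|n|}|x(\theta^n\omega)|\ \text{ if }Y=\Lt,
\]
and define
\[
\epsilon(M)=\sup_{\|f\|_\infty\le1}\inf\{\PP(x^*\ge M):x\in L^0,\ Lx=f\}.
\]

\begin{lemma}\label{tight}
If the inputs with an output in $Y$ form a nonmeagre set, then every bounded
input has an output in $L^0$, and $\epsilon(M)\to0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
The space $Y^*=\{x\in L^0:x^*<\infty\text{ a.s.}\}$ contains $Y$. It is a
topological vector space with the invariant metric
$\int\min\{1,(x-y)^*\}\,d\PP$. It is complete, because
$\sum_j\int\min\{1,x_j^*\}\,d\PP<\infty$ implies $\sum_jx_j^*<\infty$ almost
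surely.

The subspace $\{(x,f)\in Y^*\times L^\infty:Lx=f\}$ is closed, as one sees by
passing to almost surely convergent subsequences. Its projection to $L^\infty$
has nonmeagre image. A continuous linear map between $F$-spaces with nonmeagre
image is onto and open \cite[Theorem 2.11]{Ru}. Hence, for each $\eta>0$, the
image of the neighbourhood $\{\PP(x^*\ge1)<\eta\}$ contains a ball about $0$.
Rescaling proves the claim.
\end{proof}

Fix a countable dense subset $D\ni0$ of the closed unit ball of $X$, and an
integer $M\ge1$. Let $I$ be an interval with $\ell$ elements. Denote by $I^-$
and $I^+$ the adjacent intervals with $\ell$ elements on its left and right,
and put $3I=I^-\cup I\cup I^+$.

A \emph{test} on $I$ is a sequence $h\colon\Z\to D$ that vanishes off $I$. An
\emph{answer} to $h$ at $\omega$ is a sequence $z\colon3I\to X$ such that
$L_\omega z=h$ at all points of $3I$ except the first, and
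\begin{itemize}
\item[(A1)] $|z(n)|<M\sqrt\ell$ for at least half of the points of $I^-$, and
for at least half of the points of $I^+$;
\item[(A2)] in the case $Y=\Lt$, also $|z(n)|<Me^{3\ell}$ throughout $3I$.
\end{itemize}
An answer is determined by its first value, and (A1), (A2) are open conditions
on that value. So if an answer exists, there is one whose first value lies in a
fixed countable dense subset of $X$. In particular, the existence of an answer
is a measurable event, and an answer can be chosen measurably.

Let $B_M$ be the set of $\omega$ at which some test on some interval
$[0,\ell-1]$ has no answer. These sets are measurable and decrease with $M$.

\begin{lemma}\label{max}
Under the hypothesis of Lemma~\ref{tight}, we have
$\PP(B_M)\le18\epsilon(M)$. If $Y=L^0$, $X=\R^d$ and $x$ is a stationary output
of white noise, then $\PP(B_M)\le144\,\PP'(|x|\ge M/2)$.
\end{lemma}

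\begin{proof}
Fix $R$, and let $B\subset B_M$ be the set where one can take $\ell\le R$. It
suffices to bound $\PP(B)$. For $\omega\in B$ let $\ell(\omega)$ be the least
such length. Put $I_\omega=[0,\ell(\omega)-1]$, and choose measurably a test
$h_\omega$ on $I_\omega$ with no answer. Attach to $\omega$ the orbit segment
$\{\theta^n\omega:n\in3I_\omega\}$.

We make a measurable Vitali selection $\Sigma\subset B$. Treat the lengths in
the order $R,R-1,\dots,1$. For each length, treat in turn the pieces of a
partition into $3R$-sparse sets. Select a point if its segment misses all
segments selected earlier. Distinct points treated at the same step have
disjoint segments, so the selected segments are disjoint.

The segment of any point of $B$ meets a selected segment that is at least as
long. Therefore the selected segments, tripled in length, cover $B$, and
\begin{equation}\label{vit}
\PP(B)\le9\int_\Sigma\ell\,d\PP.
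\end{equation}

Put $f(\theta^n\omega)=h_\omega(n)$ for $\omega\in\Sigma$ and
$n\in3I_\omega$, and put $f=0$ elsewhere. Let $Lx=f$. For $\omega\in\Sigma$,
the sequence $x(\theta^n\omega)$ is not an answer to $h_\omega$. If it violates
(A1), then $x^*\ge M$ at more than $\ell/2$ points of the segment. If it
violates (A2), then $x^*\ge M$ on the whole segment. Thus
$\PP(x^*\ge M)\ge\frac12\int_\Sigma\ell\,d\PP$. With \eqref{vit}, this proves
the first estimate.

For the second, fix $\omega\in\Sigma$ and write $I=I_\omega$. Let
$W\subset(\R^d)^{3I}$ be the open set of those $\zeta$ for which
$L_\omega z=\zeta$, imposed off the first point, has a solution with $|z|<M/2$
on at least three quarters of each of $I^-$ and $I^+$.

The vector $u=h_\omega/\sqrt\ell$ has Euclidean norm at most $1$. Translation
by $u$ therefore changes the standard Gaussian measure of any set by at most
$1/\sqrt{2\pi}<1/2$. If $W$ had measure greater than $3/4$, it would contain
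two points $\zeta$ and $\zeta+u$. The difference of the corresponding
solutions, multiplied by $\sqrt\ell$, would be an answer to $h_\omega$. So $W$
has measure at most $3/4$.

Conditionally on $\pi=\omega$, the noise on $3I$ thus lies outside $W$ with
probability at least $1/4$. In that event $|x|\ge M/2$ at more than $\ell/4$
times of $3I$. Hence $\PP'(|x|\ge M/2)\ge\frac1{16}\int_\Sigma\ell\,d\PP$, and
\eqref{vit} completes the proof.
\end{proof}

\begin{lemma}\label{glue}
Suppose that $\PP(B_M)\to0$. Then there is a random variable $K_0\ge1$,
tempered if $Y=\Lt$, with the following property. To each sequence $h$ with
$\sup|h|\le1$ one can assign a sequence $\mathcal R_\omega h$, measurably in
$(\omega,h)$, so that
\[
|(\mathcal R_\omega h)(n)|\le K_0(\theta^n\omega),\qquad
|(L_\omega\mathcal R_\omega h)(n)-h(n)|\le\tfrac12,\qquad n\in\Z.
\]
\end{lemma}

\begin{proof}
Almost every orbit leaves some $B_M$. Splitting $\Omega$ into countably many
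invariant sets, we may assume that one $M$ works for all orbits. Put
$N=(220M)^2$. Choose an $N$-sparse set $E\subset\Omega\setminus B_M$ that meets
every orbit. Its blocks have length at least $N$, and every test on a block has
an answer.

Replace each $h(n)$ by the first element $h'(n)$ of $D$ within distance $1/4$.
For each block $I$, of length $\ell$, choose measurably an answer $z_I$ to
$h'\one_I$. Define a cutoff $\varphi_I$ as follows. It vanishes to the left of
$3I$. It rises to $1$ by equal increments $\varphi_I(n)-\varphi_I(n-1)$ at the
points $n\in I^-$ where $|z_I(n)|<M\sqrt\ell$. It returns to $0$ by equal
decrements at the corresponding points of $I^+$. All other increments vanish.

Each increment has modulus at most $2/\ell$. By \eqref{leib}, the sequence
$u_I=\varphi_Iz_I$, extended by zero, satisfies
\begin{equation}\label{err}
L_\omega u_I=h'\one_I+e_I,\qquad|e_I|\le2M\ell^{-1/2}\one_{I^-\cup I^+}.
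\end{equation}
If $n\in3I$, then all of $I$ lies at distance less than $2\ell$ from $n$. So at
most $8$ such blocks have length in $[2^jN,2^{j+1}N)$. Consequently
\begin{equation}\label{sumerr}
\sum_I|e_I(n)|\le16MN^{-1/2}\sum_{j\ge0}2^{-j/2}\le55MN^{-1/2}=\tfrac14.
\end{equation}

Let $r(\omega)$ be the supremum of the lengths of the blocks with $0\in3I$. Fix
$0<\eta<1/4$. By \eqref{kac}, a block starting at time $a$ has length
$\ell\le C(\omega,\eta)+\eta|a|$. If $n\in3I$, then $|a|\le|n|+2\ell$, and so
$\ell\le2C(\omega,\eta)+2\eta|n|$. Thus $r$ is finite and
$r(\theta^n\omega)=o(|n|)$. At most $3r(\theta^n\omega)$ blocks satisfy
$n\in3I$.

The sum $\mathcal R_\omega h=\sum_Iu_I$ is therefore locally finite. The error
bound follows from \eqref{err} and \eqref{sumerr}. Each $u_I$ vanishes to the
left of $3I$ and satisfies $|L_\omega u_I|\le1$. So for $Y=L^0$ we may take
\[
K_0(\omega)=3r(\omega)\sum_{k=0}^{3r(\omega)}\|\Phi(k,\theta^{-k}\omega)\|.
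\]
For $Y=\Lt$, condition (A2) allows $K_0=3rMe^{3r}$, which is tempered.
\end{proof}

\begin{lemma}\label{decay}
If $\PP(B_M)\to0$, then $\Phi$ has localized responses. They are tempered if
$Y=\Lt$.
\end{lemma}

\begin{proof}
Put $q=1/(4K_0)$. For fixed $\omega$, define a weight by $w(-1)=1$ and
\[
\frac{w(n)}{w(n-1)}=\begin{cases}1-q(\theta^n\omega),&n\ge0,\\
1+q(\theta^n\omega),&n<0.\end{cases}
\]
Suppose that $|h(n)|\le c\,w(n-1)$ for all $n$, with $c>0$. Put
$\tilde h(n)=h(n)/(c\,w(n-1))$ and $z=c\,w\,\mathcal R_\omega\tilde h$. By
\eqref{leib} and Lemma~\ref{glue},
\[
|z(n)|\le c\,w(n)K_0(\theta^n\omega),\qquad
|h(n)-(L_\omega z)(n)|\le\tfrac34c\,w(n-1).
\]
Start with $h=\one_{\{0\}}v$ and $c=|v|$. Apply this step repeatedly to the
remainder, multiplying $c$ by $3/4$ each time, and add the resulting sequences.
For $v=0$ take the zero sequence. We obtain measurable maps $g_n$ that solve
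the equation in \eqref{loc} and satisfy
\[
|g_n(\omega,v)|\le4K_0(\theta^n\omega)w(n)|v|.
\]

Let $\sigma_n(\omega)$ be the sum of $q(\theta^k\omega)$ over all $k$ between
$0$ and $n$, inclusive. Since $q\le1/4$, we have
$w(n)\le2e^{-\sigma_n(\omega)/2}$. Also
$\sigma_n(\omega)=\sigma_{-n}(\theta^n\omega)$.

Let $4\alpha$ be the conditional expectation of $q$ on the invariant sets. Then
$0<\alpha\le1/16$, and $\sigma_n/|n|\to4\alpha$ as $n\to\pm\infty$. So
\[
H(\omega)=\sup_{m\in\Z}\exp\big(\alpha(\omega)|m|-\sigma_m(\omega)/2\big)
\]
is finite, and $w(n)\le2H(\theta^n\omega)e^{-\alpha|n|}$. The inequality
$|\sigma_m\circ\theta-\sigma_{m+1}|\le1/4$ gives $H\circ\theta\le eH$. Hence
$H$ is tempered by Lemma~\ref{temp}. Now \eqref{loc} holds with $K=8K_0H$.
\end{proof}

Suppose from now on that \eqref{loc} holds, with $K$ tempered if $Y=\Lt$. Call
a sequence $z$ \emph{localized at $\omega$} if
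\[
[z]_\omega:=\sup_n|z(n)|e^{\alpha(\omega)|n|}/K(\theta^n\omega)<\infty.
\]
This property is preserved when $z$ and $\omega$ are shifted together. We use
the same term for sequences on a half-line.

\begin{lemma}\label{nohom}
Assume that $L$ is injective on $Y$, or that $\dim X<\infty$. Then, for almost
every $\omega$, the only localized solution of $L_\omega z=0$ on $\Z$ is zero.
\end{lemma}

\begin{proof}
Consider the measurable set of pairs $(\omega,z)\in\Omega\times X^\Z$ with
$L_\omega z=0$, $[z]_\omega<\infty$ and $z(0)\ne0$. By the Jankov--von Neumann
theorem \cite[Theorem 18.1]{Ke}, its projection to $\Omega$ is measurable and
carries a measurable selection $z(\omega,\cdot)$. By shifting, it suffices to
prove that this projection is null.

Otherwise there are $m\ge1$ and a set $F$ of positive measure on which
\[
|z(\omega,0)|\ge1/m,\quad[z(\omega,\cdot)]_\omega\le m,\quad K\le m,\quad
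\alpha\ge1/m.
\]
Choose $N$ with $m^2\sum_{|n|\ge N}e^{-|n|/m}<1/m$, and an $N$-sparse set
$E\subset F$ of positive measure. Then
\begin{equation}\label{dom}
\sum_{n\ne0:\ \theta^{-n}\omega\in E}|z(\theta^{-n}\omega,n)|<|z(\omega,0)|,
\qquad\omega\in E.
\end{equation}
The function
$x(\omega)=\sum_{n:\,\theta^{-n}\omega\in E}z(\theta^{-n}\omega,n)$ satisfies
$Lx=0$ and $|x|\le mK\coth(\alpha/2)$. So $x\in Y$, and $x\ne0$ on $E$ by
\eqref{dom}. This is impossible if $L$ is injective on $Y$.

If $\dim X=d$, take visits $t_0<\dots<t_d$ of one orbit to $E$. The $d+1$
sequences $z_i(n)=z(\theta^{t_i}\omega,n-t_i)$ solve \eqref{hom}. On
$[t_0,\infty)$ they are determined by their values at $t_0$, so they satisfy a
nontrivial relation $\sum_ic_iz_i=0$ there. Evaluate it at a time $t_j$ for
which $|c_j|$ is largest. This contradicts \eqref{dom} at
$\theta^{t_j}\omega$.
\end{proof}

\begin{lemma}\label{split}
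Under the assumptions of Lemma~\ref{nohom}, $\Phi$ has an exponential dichotomy
with the same $K$ and $\alpha$.
\end{lemma}

\begin{proof}
Let $X^s(\omega)$ and $X^u(\omega)$ be the spaces of values at time $0$ of the
localized solutions of \eqref{hom} on $n\ge0$ and on $n\le0$, respectively. By
Lemma~\ref{nohom} they intersect trivially. By definition,
\[
A(\omega)X^s(\omega)\subset X^s(\theta\omega),\qquad
A(\omega)X^u(\omega)=X^u(\theta\omega).
\]
Since $\ker A(\omega)\subset X^s(\omega)$, the operator $A(\omega)$ is
injective on $X^u(\omega)$.

By \eqref{loc}, we have $g_0(\omega,v)\in X^s(\omega)$. The vector
$v-g_0(\omega,v)=-A(\theta^{-1}\omega)g_{-1}(\omega,v)$ has the localized past
$(-g_n(\omega,v))_{n<0}$, so it lies in $X^u(\omega)$. Hence
$X=X^s(\omega)\oplus X^u(\omega)$, and $g_0(\omega,\cdot)$ is the projection
onto the first summand. In particular it is linear and bounded. The associated
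Green function is $G(n,\omega)v=g_n(\omega,v)$. Its measurability and the
estimate \eqref{dich} follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Theorem~\ref{T1} gives the ``if'' parts. If the inputs with an output in $Y$
form a nonmeagre set, then Lemmas~\ref{tight}--\ref{decay} give the required
responses. This proves (i). Lemmas~\ref{nohom} and~\ref{split} then give (ii)
and, with Theorem~\ref{T1}, (iii). For (iv), use the second estimate of
Lemma~\ref{max} and then Lemmas~\ref{glue}--\ref{split} with $Y=L^0$.
\end{proof}

\begin{remark}
Each hypothesis in these results has a role.
\begin{itemize}
\item[(1)] \emph{Aperiodicity.} Over a single point, $A=-1$ makes $L$
invertible but has no dichotomy.
\item[(2)] \emph{Uniqueness in infinite dimension.} Let $V$ be the forward
shift on $\ell^2(\mathbb N)$, and let $A=2V^*$. Then
$x=-\sum_{n\ge1}2^{-n}V^nf\circ\theta^n$ solves $Lx=f$. But $A$ has a nonzero
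fixed vector, so there is no dichotomy.
\item[(3)] \emph{Integrability in Corollary~\ref{C1}.} Let $u\ge1$ be a random
variable that is not tempered, and let $A=u\circ\theta/(2u)$. Then \eqref{dich}
holds with $K=u$. The output of $f=1$ is $us$, where
$s=\sum_{n\ge0}2^{-n}/u\circ\theta^{-n}$. Since $s\circ\theta\ge s/2$,
Lemma~\ref{temp} shows that $1/s$ is tempered. So the output is not in $\Lt$.
\item[(4)] \emph{The size of the input class.} Take $A=-1$ over the rotation by
the golden mean $\beta$. Since $|1+e^{2\pi ik\beta}|\ge c/|k|$ for $k\ne0$,
every Lipschitz input has an $L^2$ output, although the exponent is zero.
\end{itemize}
\end{remark}

\section{A quantitative converse via MET}\label{S5}

For the nonlinear problem we need an estimate that uses only approximate
solutions on single blocks.

\begin{theorem}\label{T3}
Let $\theta$ be ergodic, let $X=\R^d$ be Euclidean, and let $A$ be invertible
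with $\ln^+\|A^{\pm1}\|$ integrable. Let $\lambda$ be a Lyapunov exponent, and
let $M,\eta>0$. Then there are $\eps>0$, an input $f$ with $|f|=1$, and a set
$E$ of positive measure, with return time $\tau$, such that the following
holds. If $\omega\in E$ and $z\colon[0,\tau(\omega)-1]\to\R^d$ satisfies
\[
|(L_\omega z)(n)-f(\theta^n\omega)|\le\eps,\qquad0<n<\tau(\omega),
\]
then
\begin{equation}\label{count}
\#\{n:|z(n)|\le M\}\le\Big(\frac{|\lambda|}{\ln(1+1/M)}+\eta\Big)\tau(\omega).
\end{equation}
\end{theorem}

\begin{proof}
The inverse transpose cocycle has the exponent $-\lambda$. By MET there is a
measurable unit vector $y(\omega)$ such that the vectors
$y_n=(\Phi(n,\omega)^{-1})^{\top}y(\omega)$ satisfy
$\frac1n\ln|y_n|\to-\lambda$. Fix $\eps\in(0,1)$. For large $C$, the set where
\begin{equation}\label{reg}
\big|\ln|y_n|+\lambda n\big|\le C+\eps n\quad\text{for all }n\ge0
\end{equation}
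has positive measure. Let $E$ be an $N$-sparse subset of positive measure. Put
$f(\theta^n\omega)=y_n/|y_n|$ for $\omega\in E$ and $0\le n<\tau(\omega)$.

Given $z$, put $s_n=\langle y_n,z(n)\rangle$. Then
\[
s_n-s_{n-1}=\langle y_n,(L_\omega z)(n)\rangle\ge(1-\eps)|y_n|,
\]
so $s_n$ increases. Put $M'=M/(1-\eps)$ and $\beta=1+1/M'$. Call a time
$n\ge1$ \emph{good} if $|z(n)|\le M$. At good times,
\[
|s_n|\le M|y_n|\le M'(s_n-s_{n-1}).
\]

Let $n_1<\dots<n_k$ be the good times with $s_n<0$, and let $m_1<\dots<m_j$ be
those with $s_n\ge0$. The last inequality gives
$|s_{n_{i-1}}|\ge\beta|s_{n_i}|$ and $s_{m_i}\ge\beta s_{m_{i-1}}$. For $k\ge2$
and for $j\ge2$, respectively, it follows that
\begin{align*}
M|y_{n_1}|&\ge\beta^{k-2}|s_{n_{k-1}}|\ge\beta^{k-2}(1-\eps)|y_{n_k}|,\\
M|y_{m_j}|&\ge\beta^{j-2}s_{m_2}\ge\beta^{j-2}(1-\eps)|y_{m_2}|.
\end{align*}
The intervals $[n_1,n_k]$ and $[m_2,m_j]$ are disjoint. So \eqref{reg} yields,
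for all values of $k$ and $j$,
\[
(k+j-4)\ln\beta\le(|\lambda|+4\eps)\tau(\omega)+4C+2|\ln M'|.
\]
The left side of \eqref{count} is at most $k+j+1$, and $\tau\ge N$. Choose
first $\eps$ small, then $C$, and then $N$ large. This gives \eqref{count}.
\end{proof}

\begin{remark}
The constant is sharp. Take the scalar cocycle $A=e^\lambda$ with $\lambda>0$.
Every unit input has an output bounded by $M=1/(e^\lambda-1)$, and
$\ln(1+1/M)=\lambda$.
\end{remark}

\section{Application: stability of invariant measures}\label{S6}

Let $T$ be a $C^{1+\gamma}$ diffeomorphism of a closed Riemannian manifold
$\mathcal M$ of dimension $d$, where $0<\gamma\le1$. Let $\mu$ be a nonatomic
ergodic invariant probability measure. Such a measure is aperiodic. A
measurable orthonormal frame turns $DT$ into a matrix cocycle, and $L$ becomes
the operator $\Id-T_*$ on vector fields.

For another diffeomorphism $S$, put $\delta(S)=\max_p\dist(Sp,Tp)$. A
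\emph{continuation} of $\mu$ to $S$ is a measurable map
$h\colon\mathcal M\to\mathcal M$ with
\[
S\circ h=h\circ T\quad\mu\text{-almost everywhere}.
\]
The measure $h_*\mu$ is then invariant and ergodic for $S$.

\begin{theorem}\label{T4}
The following are equivalent.
\begin{itemize}
\item[(a)] No Lyapunov exponent of $\mu$ is zero.
\item[(b)] For every continuous vector field $v$, the equation $x-T_*x=v$ holds
$\mu$-almost everywhere for some measurable vector field $x$.
\item[(c)] There are a $C^{1+\gamma}$ neighbourhood $\mathcal U$ of $T$ and
continuations $h_S$, $S\in\mathcal U$, such that
\[
\lim_{M\to\infty}\ \sup_{S\in\mathcal U}\
\mu\{p:\dist(h_Sp,p)>M\delta(S)\}=0.
\]
\item[(d)] There are $M,\kappa>0$ such that every $S$ in some $C^{1+\gamma}$
neighbourhood of $T$ has a continuation $h$ with
$\mu\{p:\dist(hp,p)\le M\delta(S)\}\ge\kappa$.
\end{itemize}
Under \textup{(d)}, every Lyapunov exponent satisfies
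\begin{equation}\label{gap}
|\lambda|\ge\kappa\ln(1+1/M).
\end{equation}
Under \textup{(c)}, let $\phi_t$ be the flow of a smooth vector field $v$, and
put $S_t=\phi_t\circ T$. Then $t^{-1}\exp_p^{-1}(h_{S_t}p)$ converges in
probability, as $t\to0$, to the unique solution $x$ in \textup{(b)}.

If \textup{(a)} fails, the continuous vector fields for which the equation in
\textup{(b)} is solvable form a meagre set.
\end{theorem}

The expression $\exp_p^{-1}(h_{S_t}p)$ is taken to be zero where the distance
is not below the injectivity radius. We first prove that stability forces
hyperbolicity. For $S_t=\phi_t\circ T$ we will use the expansion
\begin{equation}\label{lin}
t^{-1}\exp_{Tp}^{-1}S_t(\exp_ptw)=DT(p)w+v(Tp)+o(1),\qquad t\to0,
\end{equation}
which is uniform in $p$ and in bounded $w$.

\begin{lemma}\label{nec}
Condition \textup{(d)} implies \eqref{gap}. If the equation in \textup{(b)} is
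solvable for a nonmeagre set of continuous vector fields, then \textup{(a)}
holds.
\end{lemma}

\begin{proof}
Fix an exponent $\lambda$ and numbers $M,\eta>0$. Take $\eps$, $f$ and $E$ from
Theorem~\ref{T3}. By \eqref{kac}, there is $R$ such that the blocks longer than
$R$ occupy measure less than $\eta$. By Lusin's theorem and smoothing, there is
a smooth vector field $v$ with $|v|\le1$ and $\mu\{|v-f|>\eps/2\}<\eta/R$.

Call a block \emph{regular} if its length is at most $R$ and $|v-f|\le\eps/2$
along it. The other blocks occupy measure at most $2\eta$.

Assume (d) with this $M$. For small $t>0$, let $h$ be the continuation to $S_t$
given by (d). Note that $\delta(S_t)\le t$. The displacement
$\Delta(p)=\dist(hp,p)$ satisfies
\[
\Delta(Tp)\le\Lip(T)\Delta(p)+t,\qquad
\Delta(p)\le\Lip(T^{-1})(\Delta(Tp)+t).
\]
Suppose a regular block contains a point with $\Delta\le Mt$. Then
$\Delta\le Ct$ on the whole block, with $C$ depending only on $M$, $R$ and $T$.
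By \eqref{lin}, the vectors $t^{-1}\exp_p^{-1}(hp)$ along this block satisfy
the hypothesis of Theorem~\ref{T3}, once $t$ is small independently of the
block. Integrating \eqref{count} over the blocks gives
\[
\kappa\le\mu\{\Delta\le Mt\}\le\frac{|\lambda|}{\ln(1+1/M)}+3\eta.
\]
Letting $\eta\to0$ proves \eqref{gap}.

For the second claim, repeat the proof of Lemma~\ref{tight} with the Banach
space of continuous vector fields as the input class. It gives $M$ such that
every continuous $v$ with $|v|\le1$ has an output $x$ with
$\mu\{|x|\le M\}\ge1/2$. Apply Theorem~\ref{T3} to $x$ on the regular blocks.
The same inequality follows with $\kappa=1/2$, so $\lambda\ne0$.
\end{proof}

For the opposite direction we use the Oseledets--Pesin reduction
\cite[Theorem S.2.10]{KM} in the following form. Under (a), there are $\chi>0$,
an orthogonal splitting $\R^d=\R^s\oplus\R^u$, and measurable isomorphisms
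$C(p)\colon\R^d\to T_p\mathcal M$ on an invariant set of full measure, such
that $\|C\|\le1$, the function $\|C^{-1}\|$ is tempered, and
\begin{equation}\label{pesin}
\begin{gathered}
D(p):=C(Tp)^{-1}DT(p)C(p)=D^s(p)\oplus D^u(p),\\
\|D^s(p)\|\le e^{-\chi},\qquad\|D^u(p)^{-1}\|\le e^{-\chi}.
\end{gathered}
\end{equation}
In particular, $DT$ has a tempered exponential dichotomy.

\begin{lemma}\label{suff}
Condition \textup{(a)} implies \textup{(c)}.
\end{lemma}

\begin{proof}
Write $\delta=\delta(S)$. For $\delta=0$ take the identity as the continuation.

\emph{Step 1: charts and constants.}
Put $\eps=\gamma\chi/2$ and
\[
Q(p)=\max\Big\{Q_0,\ \sup_n\|C(T^np)^{-1}\|e^{-\eps|n|}\Big\}.
\]
Here $Q_0\ge1$ is so large that $\Lambda=\{Q=Q_0\}$ has positive measure. We
have $Q(T^{\pm1}p)\le e^\eps Q(p)$. Let $\Psi_p=\exp_p\circ\,C(p)$.

Fix a bounded $C^{1+\gamma}$ neighbourhood $\mathcal U_0$ of $T$, and put
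$S_p=\exp_{Tp}^{-1}\circ S\circ\exp_p$. There are $c,r>0$, with $2r$ below the
injectivity radius, such that for $S\in\mathcal U_0$ with $\delta$ small,
\begin{equation}\label{hol}
|S_p(0)|\le\delta,\qquad
\|DS_p(w)-DT(p)\|\le c(|w|^\gamma+\delta^{\gamma/2})\quad\text{for }|w|\le r.
\end{equation}
Indeed, the local expressions of $S$ and $T$ differ by $O(\delta)$ and have
uniformly $\gamma$-H\"older derivatives. A difference quotient with step
$\delta^{1/2}$ shows that their derivatives differ by $O(\delta^{\gamma/2})$.

Set
\[
B=e^{\chi/2}\sum_{k\in\Z}e^{-\chi|k|/2},\qquad b=\frac1{2B},\qquad
c_1=1+Q_0\max\|DT\|.
\]
Choose $a\in(0,1)$ with $ce^\eps a^\gamma\le b/4$ and $(c_1+1)a\le r$. Then
choose $\eta>0$ with
\begin{equation}\label{eta}
c_1\eta\le b/2,\qquad\eta\le\tfrac12ba(e^\eps Q_0)^{-1/\gamma}.
\end{equation}
The frames $(p,C(p))$, $p\in\Lambda$, lie in a compact subset of the frame
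bundle. As in \cite{Sa}, we compare charts through their frames. Compactness
gives a finite measurable partition of $\Lambda$ into cells $\Lambda_i$ such
that, for $p$ and $p'$ in one cell,
\begin{equation}\label{cell}
\|\Psi_{p'}^{-1}\circ\Psi_p-\Id\|_{C^1(\{|u|\le r\})}\le\eta.
\end{equation}
We discard the null cells together with their orbits.

\emph{Step 2: replacing long excursions.}
By recurrence, each cell $\Lambda_i$ contains a point $p_i$ with
$T^{m_i}p_i\in\Lambda_i$ for some $m_i\ge1$. Call $(p_i,\dots,T^{m_i-1}p_i)$
the \emph{loop} at $i$.

Let $\tau$ be the return time to $\Lambda$. An \emph{excursion} is a segment
$(p,\dots,T^{\tau(p)-1}p)$ with $p\in\Lambda$. Its \emph{type} is
$(i,j,\tau(p)\bmod m_i)$, where $p\in\Lambda_i$ and $T^{\tau(p)}p\in\Lambda_j$.
There are finitely many types. For each type that occurs, fix a shortest
excursion of that type as its \emph{model}. Put
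\[
N=\big\lfloor(4\chi)^{-1}\ln(1/\delta)\big\rfloor,
\]
and take $\delta$ so small that $N$ exceeds the lengths of all loops and models.

Cut the orbit of a typical point $p$ into excursions. Consider an excursion of
length $m>N$ that starts in $\Lambda_i$, and let $m'$ be the length of its
model. Replace it by $(m-m')/m_i$ copies of the loop at $i$, followed by the
model. The duration is unchanged. Doing this for all such excursions, we obtain
a measurable sequence $y_n=y_n(p)$ with
\[
y_n(Tp)=y_{n+1}(p).
\]
For each $n$, either $y_{n+1}=Ty_n$, or $Ty_n$ and $y_{n+1}$ are distinct
points of one cell. We call the second case a \emph{jump}. In both cases
$Q(y_{n+1})=Q(Ty_n)$. Every $y_n$ is the image of a point of $\Lambda$ under
fewer than $N$ iterates. Hence, for small $\delta$,
\begin{equation}\label{Qb}
Q(y_n)\le Q_0e^{\eps N}\le Q_0\delta^{-\gamma/8}\le\delta^{-\gamma/4}.
\end{equation}

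\emph{Step 3: the maps in charts.}
Put $\rho_n=aQ(y_n)^{-1/\gamma}$. Then $a\delta^{1/4}\le\rho_n\le a$ and
$e^{-\chi/2}\le\rho_{n+1}/\rho_n\le e^{\chi/2}$. On the ball $|u|\le\rho_n$,
define
\[
R_n=\Psi_{y_{n+1}}^{-1}\circ S\circ\Psi_{y_n}-D(y_n).
\]
We claim that, for small $\delta$,
\begin{equation}\label{Rb}
\Lip R_n\le b,\qquad|R_n(0)|\le b\rho_n.
\end{equation}
Let $F_n=\Psi_{Ty_n}^{-1}\circ S\circ\Psi_{y_n}$. By \eqref{hol} and
\eqref{Qb},
\begin{gather*}
\Lip(F_n-D(y_n))\le ce^\eps a^\gamma+c\delta^{\gamma/4}\le b/2,\\
|F_n(0)|\le Q(Ty_n)\delta\le\delta^{3/4}\le b\rho_n/2.
\end{gather*}
This proves \eqref{Rb} when there is no jump.

At a jump we have $Ty_n\in\Lambda$. So $\Lip F_n\le c_1$, and $F_n$ takes
values in the ball of radius $r$. Moreover
$\rho_n\ge a(e^\eps Q_0)^{-1/\gamma}$, and
\[
R_n=F_n-D(y_n)+(\Psi_{y_{n+1}}^{-1}\circ\Psi_{Ty_n}-\Id)\circ F_n.
\]
Now \eqref{eta} and \eqref{cell} give \eqref{Rb}.

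\emph{Step 4: the continuation.}
By \eqref{pesin}, for each bounded sequence $w$ the equation
$u_{n+1}=D(y_n)u_n+w_n$ has a unique bounded solution $u=\Gamma w$. It
satisfies $|u_n|\le\sum_ke^{-\chi|n-1-k|}|w_k|$.

For a positive sequence $\nu$, write $\|w\|_\nu=\sup_n|w_n|/\nu_n$. If the
consecutive ratios of $\nu$ lie between $e^{-\chi/2}$ and $e^{\chi/2}$, then
\begin{equation}\label{Gb}
\|\Gamma w\|_\nu\le B\|w\|_\nu.
\end{equation}
By \eqref{Rb} and \eqref{Gb}, the map $u\mapsto\Gamma\big((R_n(u_n))_n\big)$
sends $\{\|u\|_\rho\le1\}$ into itself and contracts by the factor $1/2$. Let
$u(p)$ be its fixed point. It is measurable in $p$, being the limit of the
iterates of $0$. Uniqueness gives $u_n(Tp)=u_{n+1}(p)$. The points
$\Psi_{y_n}(u_n)$ form an orbit of $S$. Therefore
\[
h_S(p)=\Psi_{y_0(p)}(u_0(p))
\]
is a continuation.

\emph{Step 5: the displacement.}
Apply \eqref{Gb} with $\nu_n=e^{\chi|n|/2}$. Since $u$ is bounded and $Bb=1/2$,
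we get
\begin{equation}\label{u0}
|u_0|\le\|u\|_\nu\le2B\sup_ne^{-\chi|n|/2}|R_n(0)|.
\end{equation}
Let $V_\delta$ be the set of $p$ for which some $T^np$ with $|n|\le9N$ belongs
to an excursion longer than $N$. By \eqref{kac},
\[
\mu(V_\delta)\le\int_{\Lambda\cap\{\tau>N\}}(\tau+18N)\,d\mu
\le19\int_{\Lambda\cap\{\tau>N\}}\tau\,d\mu\longrightarrow0
\quad\text{as }\delta\to0.
\]
Let $p\notin V_\delta$. Then $y_n=T^np$ for $|n|\le9N$. For $|n|<9N$ there is
no jump, so $|R_n(0)|\le e^{\eps(|n|+1)}Q(p)\delta$. For $|n|\ge9N$ we have
$|R_n(0)|\le1$ and, when $\delta$ is small, $e^{-\chi|n|/2}\le\delta$. Since
$\eps\le\chi/2$, the estimate \eqref{u0} gives
\begin{equation}\label{disp}
\dist(h_Sp,p)\le2Be^\eps Q(p)\,\delta,\qquad p\notin V_\delta.
\end{equation}

Let $\mathcal U$ consist of those $S\in\mathcal U_0$ for which $\delta$ is small
enough for all the steps above. Given $\zeta>0$, choose $\delta_1>0$ with
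$\mu(V_\delta)<\zeta/2$ for $\delta\le\delta_1$. Then choose $M$ with
$\mu\{2Be^\eps Q>M\}<\zeta/2$ and
$M\delta_1\ge\operatorname{diam}\mathcal M$. For $\delta\le\delta_1$, the set
in (c) has measure less than $\zeta$ by \eqref{disp}. For $\delta>\delta_1$ it
is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Lemma~\ref{suff} gives (a)$\Rightarrow$(c), and (c)$\Rightarrow$(d) is
immediate. Lemma~\ref{nec} gives (d)$\Rightarrow$(a) together with \eqref{gap}.
It also gives (b)$\Rightarrow$(a) and the statement on meagre sets. The
implication (a)$\Rightarrow$(b), with uniqueness of $x$, follows from
\eqref{pesin} and Theorem~\ref{T1}.

It remains to identify the derivative. By (c), the vector fields
$x_t(p)=t^{-1}\exp_p^{-1}(h_{S_t}p)$ are bounded in probability. By (c) and
\eqref{lin}, we have $Lx_t\to v$ in probability. Apply \eqref{voc} to
$z=x_t-x$. For large $n$ its right side is small in probability, uniformly in
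$t$. For fixed $n$ the sum on its left side tends to zero in probability as
$t\to0$. Hence $x_t\to x$ in probability.
\end{proof}

\begin{remark}
The equivalence of (c) and (d) is a zero--one law. If $\mu$ has a zero
exponent, then there are $S_j\to T$ such that, for any continuations $h_j$ that
may exist, $\dist(h_jp,p)/\delta(S_j)\to\infty$ in probability. Atomic measures
must be excluded from Theorem~\ref{T4}: a fixed point with derivative $-\Id$
satisfies (b) but not (a).
\end{remark}

\end{document}
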